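\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,a4}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{lem}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\ka}{\kappa}
\newcommand{\leb}{\lambda^2}
\newcommand{\bU}{\bar{U}}
\newcommand{\tu}{\tilde{u}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\sumn}{\sideset{}{^{\neq}}\sum}

\begin{document}

\begin{center}
{\bf \LARGE A short proof of translation-invariance\\[1mm]
for planar Gibbsian point processes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}
Richthammer proved that Gibbs measures of point particles in the plane are
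translation-invariant for a large class of pair potentials, which may have hard
cores, singularities and discontinuities. We give a short proof of his theorem under
the same hypotheses. The Boltzmann factor is split into a regular part, which vanishes
near the hard core, and a remainder, which is represented by sparse random bonds.
It then suffices to move every bond cluster rigidly, by an explicit amount.
No recursively constructed transformation is needed.\\

Key words: Gibbs measures, Mermin-Wagner theorem, hard disks,
translational symmetry, random bonds.
\end{abstract}

%=====================================================================

\section{Introduction}

Continuous symmetries of two-dimensional systems tend to be inherited by their
equilibrium states. This principle goes back to N.~D.~Mermin and H.~Wagner \cite{MW},
and it was proved for general smooth lattice interactions by R.~L.~Dobrushin and
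S.~B.~Shlosman \cite{DS} and by C.-E.~Pfister \cite{P}. For translations of point
particles it is due to J.~Fr\"ohlich and C.-E.~Pfister (\cite{FP1}, \cite{FP2});
see also H.-O.~Georgii \cite{G}. Their method compares a configuration with two slowly
varying deformations of it in opposite directions, so that the first order changes of
the energy cancel. This requires a smooth interaction. For internal symmetries
D.~Ioffe, S.~Shlosman and Y.~Velenik \cite{ISV} removed that requirement by expanding
a small rough part of the potential into a percolation process, and T.~Richthammer
\cite{R1} carried their idea over to the continuum.

Hard cores pose a further problem for translations, since an arbitrarily slight
deformation can make two particles overlap. Richthammer \cite{R2} solved it by
constructing the deformation recursively. The particles, or clusters of particles, are
treated in an order which depends on the configuration, and each of them slows down its
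untreated neighbours. A second recursion gives the inverse map, and the Jacobian is
found by splitting configuration space according to the order. This construction also
underlies the later work on marked particles \cite{R3}, on random surfaces \cite{MP}
and on the size of particle displacements (\cite{R4}, \cite{FR}). Every proof of the
main theorem of \cite{R2} that we know of depends on it.\\

Here we prove that theorem without this construction. We make no attempt to prevent
collisions in the deformation, and smooth the Boltzmann factor instead. For a pure hard
core $K$ we write
\[
1_{K^c} \, = \, \chi^2 + (1_{K^c} - \chi^2),
\]
where $\chi$ is smooth and rises from $0$ to $1$ in a thin shell around $K$. The second
term is read as a bond, and bonds are rare because the shell is thin. Once the bonds are
fixed as pairs of particle \emph{labels}, every cluster can be moved rigidly, without
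regard to the other clusters. Bijectivity and the Jacobian then reduce to a substitution
in one real variable. The price is that unbonded pairs interact through the singular
potential $-\log \chi^2$, for which a relative displacement $s$ costs about
$s^2/\chi^2$. However, a pair is unbonded only with probability $\chi^2$, so the
singularity cancels in expectation.

This treatment of the hard core (Lemma~\ref{lesplit}) is the new ingredient, and the
other ideas are known. The two opposite deformations come from \cite{P} and \cite{FP1}.
The bond process is a coupling of Edwards-Sokal type \cite{ES}, used as in \cite{ISV},
\cite{R1} and \cite{R2}. Minimising the deformation over a cluster appears for spin
rotations in \cite{R1}. Estimating clusters by sums over paths and a Ruelle bound,
with pairs in a thin shell around the hard core counted as connected, follows \cite{R2}.
The concluding convexity criterion is Lemma~1 of \cite{R3}. Everything we use from these
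papers is proved below.\\

Section~\ref{secresult} states the result. Section~\ref{secsetting} contains the
definitions and two standard lemmas, which are proved in Section~\ref{secleset}.
The main steps of the argument are in Section~\ref{secmain}, and the lemmas stated
there are proved in Section~\ref{seclemain}.

%=====================================================================

\section{Result} \label{secresult}

A \emph{potential} is a measurable even function $U: \R^2 \to \R \cup \{\infty\}$.
Particles at $x$ and $y$ have interaction energy $U(x-y)$, and $z > 0$ denotes the
activity. The set $K^U := \{U = \infty\}$ is the \emph{hard core}, and $U$ is a
\emph{standard potential} if $K^U$ is bounded. The best known case of the result is
the following.

\begin{thm}[Richthammer \cite{R2}] \label{thmhc}
Let $U = \infty$ on the closed unit ball of some norm on $\R^2$, and $U = 0$ elsewhere.
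At every activity $z > 0$, all Gibbs measures of $U$ are translation-invariant.
\end{thm}

The general statement involves a set $\X_0$ of boundary conditions, admissibility of
$(U,z,\X_0)$, the set $\G_{\X_0}(U,z)$ of Gibbs measures and a Ruelle bound $\xi$. These
notions are recalled in Section~\ref{secsetting}. We write $|.|$ for the Euclidean norm,
$\leb$ for Lebesgue measure, $e_1,e_2$ for the coordinate vectors and
$\partial_1,\partial_2$ for the corresponding derivatives. The next definition is
Definition~1 of \cite{R2}.

\begin{defi} \label{defapprox}
Let $U$ be a standard potential and $(U,z,\X_0)$ be admissible with Ruelle bound $\xi$.
Then $U$ is smoothly approximable if there are a compact set $K = -K \supset K^U$, a
bounded measurable $\psi: \R^2 \to [0,\infty)$ with $\int \psi(x)|x|^2 dx < \infty$, and
measurable even functions $\bU, u: K^c \to \R$ with the following properties.
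\begin{enumerate}
\item[(A1)] On $K^c$ we have $U = \bU - u$ and $u \ge 0$.
\item[(A2)] For $i = 1,2$ the derivative $\partial_i^2 \bU$ exists on $K^c$, and
$\partial_i^2 \bU(x + se_i) \le \psi(x)$ whenever $|s| \le 1$ and $x, x+se_i \in K^c$.
\item[(A3)] The function $\tu := 1 - e^{-u}$ satisfies
\[
\int_{K^c} \tu(x) |x|^2 dx < \infty \quad \text{ and } \quad
z\xi \Big( \leb(K \setminus K^U) + \int_{K^c} \tu(x) \, dx \Big) < 1.
\]
\end{enumerate}
\end{defi}

\begin{thm}[Richthammer \cite{R2}] \label{thmmain}
Let $(U,z,\X_0)$ be admissible with Ruelle bound $\xi$, and let $U$ be a smoothly
approximable standard potential. Then all $\mu \in \G_{\X_0}(U,z)$ are
translation-invariant.
\end{thm}

Theorem~\ref{thmhc} needs no separate proof. A nonnegative potential is admissible with
arbitrary boundary conditions and has Ruelle bound $1$, and in
Definition~\ref{defapprox} we can take $K = K^U$ and $\bU = u = \psi = 0$.

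%=====================================================================

\section{Setting} \label{secsetting}

\subsection{Configurations and labels}

Let $\La_r := \{x \in \R^2: |x| < r\}$, and let $\X$ be the set of locally finite subsets
of $\R^2$. For a Borel set $\La$ let $\F_\La$ be the $\sigma$-algebra on $\X$ generated by
the numbers of particles in Borel subsets of $\La$. We equip $\X$ with $\F_{\R^2}$.
The elements of $\bigcup_r \F_{\La_r}$ are the \emph{cylinder events}, and those of
$\bigcap_r \F_{\La_r^c}$ are the \emph{tail events}.

We will work with labelled particles. Let a bounded Borel set $\La$, a boundary
condition $Y \in \X$ and an integer $k \ge 0$ be given. The particles in $\La$ are
described by a variable $x = (x_1,\ldots,x_k) \in \La^k$. The points of
$Y \setminus \La$ are fixed, and we list them as $x_{k+1}, x_{k+2}, \ldots$ by increasing
norm, breaking ties lexicographically. With $I$ the set of all labels, we put
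\[
[x] := \{x_i: i \in I\} \quad \text{ and } \quad
E := \{ij: \, i,j \in I, \, i < j, \, i \le k\}.
\]
Thus $[x]$ is the whole configuration and $E$ is the set of pairs, or \emph{bonds},
which meet $\La$. Sums and products over bonds are understood as limits, for
$N \to \infty$, of their restrictions to $j \le N$.

\subsection{Gibbs measures}

For finite $X \in \X$ and for $Y \in \X$ let
\[
H(X) := \sum_{\{x,x'\} \subset X, \, x \neq x'} U(x-x') \quad \text{ and } \quad
W(X,Y) := \lim_{\Delta \uparrow \R^2} \sum_{x \in X} \sum_{y \in Y \cap \Delta} U(x-y),
\]
provided the limit along the net of bounded Borel sets $\Delta$ exists in
$\R \cup \{\infty\}$. In labelled notation the Hamiltonian and the partition function are
\[
H_\La(x) := \sum_{ij \in E} U(x_i - x_j) \quad \text{ and } \quad
Z_\La(Y) := \sum_{k \ge 0} \frac{z^k}{k!} \int_{\La^k} dx \, e^{-H_\La(x)} \, \ge \, 1.
\]
Given a tail event $\X_0$, the triple $(U,z,\X_0)$ is \emph{admissible} if
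$W(Y \cap \La, Y \setminus \La)$ exists and $Z_\La(Y) < \infty$ for all $Y \in \X_0$ and
all bounded Borel sets $\La$. A tail event containing $Y$ also contains
$\{x_i\} \cup (Y \setminus \La)$. So the first condition ensures that
$H_\La(x) \in \R \cup \{\infty\}$ exists for all $Y \in \X_0$ and \emph{every}
$x \in \La^k$.

The set $\G_{\X_0}(U,z)$ of \emph{Gibbs measures} consists of the probability measures
$\mu$ on $\X$ such that $\mu(\X_0) = 1$ and
\begin{equation} \label{dlr}
\int f \, d\mu \, = \, \int \frac{\mu(dY)}{Z_\La(Y)} \sum_{k \ge 0} \frac{z^k}{k!}
\int_{\La^k} dx \, e^{-H_\La(x)} f([x])
\end{equation}
for all bounded Borel sets $\La$ and all measurable $f \ge 0$. A number $\xi$ is a
\emph{Ruelle bound} if for all such $\mu$ and all finite $X \in \X$
\begin{equation} \label{ruelle}
\rho_\mu(X) \, := \, e^{-H(X)} \int \mu(dY) \, e^{-W(X,Y)} \, \le \, \xi^{\#X}.
\end{equation}
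The Ruelle bound enters only through the following estimate, in which $\sum^{\neq}$
runs over tuples of distinct particles.

\begin{lem} \label{lemoment}
Let $\xi$ be a Ruelle bound and $\mu \in \G_{\X_0}(U,z)$. For $m \ge 1$ and measurable
$f: (\R^2)^m \to [0,\infty)$,
\[
\int \mu(dX) \sumn_{v_1,\ldots,v_m \in X} f(v_1,\ldots,v_m) \, \le \,
(z\xi)^m \int f(v) \, dv.
\]
\end{lem}

\subsection{A criterion for invariance}

For an event $D$ and $a \in \R^2$ let $D + a := \{X + a: X \in D\}$.

\begin{lem} \label{lecrit}
Let $\mu$ be a probability measure on $\X$ and $a \in \R^2$. If
\begin{equation} \label{crit}
\mu(D + a) + \mu(D - a) \, \ge \, 2\mu(D)
\end{equation}
for all cylinder events $D$, then $\mu$ is invariant under translation by $a$.
\end{lem}

%=====================================================================

\section{Proof of the lemmas from Section \ref{secsetting}} \label{secleset}

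\subsection{Sums over particles: Lemma \ref{lemoment}}

By monotone convergence we may suppose that $f$ vanishes outside $\La^m$ for a bounded
$\La$. We evaluate the left hand side by \eqref{dlr}. For $k \ge m$, all $k!/(k-m)!$
choices of $m$ distinct labels in $\{1,\ldots,k\}$ contribute equally. Write
$x = (v,x') \in \La^m \times \La^{k-m}$ and identify $v$ with the set of its entries.
For almost every $x$ we have $H_\La(x) = H(v) + W(v,[x']) + H_\La(x')$. With $l = k-m$,
the left hand side therefore equals
\[
z^m \int_{\La^m} dv \, f(v) \, e^{-H(v)} \int \frac{\mu(dY)}{Z_\La(Y)}
\sum_{l \ge 0} \frac{z^l}{l!} \int_{\La^l} dx' \, e^{-H_\La(x')} e^{-W(v,[x'])}.
\]
By \eqref{dlr} this is $z^m \int f(v) \rho_\mu(v) \, dv$, and \eqref{ruelle} gives
the claim.

\subsection{Convexity: Lemma \ref{lecrit}}

Translates of cylinder events are cylinder events. So by \eqref{crit} the sequence
$(\mu(D + ja))_{j \in \Z}$ is convex. A bounded convex sequence on $\Z$ is constant,
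hence $\mu(D+a) = \mu(D)$. This extends to all events, as the cylinder events form a
generating algebra.

%=====================================================================

\section{Proof of Theorem \ref{thmmain}: Main steps} \label{secmain}

From now on we assume the hypotheses of Theorem~\ref{thmmain}, and we fix
$\mu \in \G_{\X_0}(U,z)$ and a direction $e \in \{e_1,e_2\}$. We write
$a^+ := \max\{a,0\}$ and will repeatedly use that
\begin{equation} \label{prod}
\prod_l (1 - a_l)^+ \, \ge \, \Big(1 - \sum_l a_l\Big)^+ \quad \text{ for } a_l \ge 0.
\end{equation}

\subsection{Splitting the Boltzmann factor}

The following lemma contains all that we need from Definition~\ref{defapprox}.

\begin{lem} \label{lesplit}
There are $\ep \in (0,1]$ and measurable even functions $p: \R^2 \to [0,1]$ and
$\ka: \R^2 \to [0,\infty)$ such that, with $g := (1-p)e^{-U}$ and $h := (1-p)\ka$,
\begin{align}
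&z\xi \int p(x) \, dx < 1, \qquad
\int \big(p(x) + h(x)\big)(1 + |x|^2) \, dx < \infty, \label{small}\\
&\sqrt{g(x+se) \, g(x-se)} \, \ge \, g(x) \big(1 - \ka(x)s^2\big)^+
\quad \text{ for all } x \in \R^2, \, |s| \le \ep. \label{pair}
\end{align}
\end{lem}

Here $p$ will be the probability of a bond and $g$ the Boltzmann factor of an unbonded
pair, while $\ka$ measures the cost of deforming such a pair. Note that \eqref{small}
asks for integrability of $h$ only, not of $\ka$.

We fix $t \in (0,\ep]$, $r > 0$ and $D \in \F_{\La_r}$. Our aim is \eqref{crit} for
$a = te$.

\subsection{The bond process}

Let $n$ be a large integer. We sample $X$ from $\mu$. Given $X$, each pair
$\{v,v'\} \subset X$ meeting $\La_n$ is independently declared \emph{open} with
probability $p(v-v')$, and \emph{closed} otherwise. Let $\EE_n$ be the joint expectation.
By Lemma~\ref{lemoment} the expected number of open bonds is at most
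$(z\xi)^2 \leb(\La_n) \int p < \infty$, so almost surely there are finitely many of them.
We label the particles as in \eqref{dlr}, with $\La = \La_n$, and sum over the possible
sets $B$ of open bonds. For every measurable function $F \ge 0$ of particles and bonds
this gives
\begin{equation} \label{joint}
\EE_n F \, = \, \int \frac{\mu(dY)}{Z_{\La_n}(Y)} \sum_{k \ge 0} \frac{z^k}{k!}
\sum_{B \subset E \text{ finite}} \, \int_{\La_n^k} dx \, w_B(x) \, F,
\end{equation}
where
\begin{equation} \label{weight}
\begin{split}
w_B(x) \, &:= \, e^{-H_{\La_n}(x)} \prod_{ij \in B} p(x_i - x_j)
\prod_{ij \in E \setminus B} \big(1 - p(x_i - x_j)\big)\\
&\phantom{:}= \, \prod_{ij \in B} (p \, e^{-U})(x_i - x_j)
\prod_{ij \in E \setminus B} g(x_i - x_j).
\end{split}
\end{equation}
The two expressions have the same partial products. By admissibility, those of the first
converge to a finite limit for all $Y \in \X_0$ and $x \in \La_n^k$. We regard
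\eqref{joint} as an integral over quadruples $(Y,k,B,x)$. Since $k$ and $B$ range over
countable sets, the bonds raise no questions of measurability.

\subsection{Moving the clusters}

Choose a smooth $\eta: \R \to [0,1]$ with $\eta = 1$ on $(-\infty,1/2]$ and $\eta = 0$ on
$[1,\infty)$, and let
\[
\tau_n(v) \, := \, t \, \eta\Big(\frac{\log |v|}{\log n}\Big) \quad
\text{ for } v \in \R^2 \setminus \{0\}, \qquad \tau_n(0) := t.
\]
This smooth function equals $t$ on $\La_{\sqrt n}$ and $0$ outside $\La_n$. In between,
$|\nabla \tau_n(v)| \le \|\eta'\|_\infty/(|v| \log n)$. Hence
\begin{equation} \label{energy}
c_n \, := \, \int |\nabla \tau_n(v)|^2 dv \, \le \,
\frac{\pi \|\eta'\|_\infty^2}{\log n} \, \to \, 0 \quad \text{ as } n \to \infty.
\end{equation}
We take $n$ so large that $|\nabla \tau_n| \le 1/2$ and $\sqrt n > r+1$.

Now fix $Y \in \X_0$, $k \ge 0$ and a finite $B \subset E$. The connected components of
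the graph $(I,B)$ are called \emph{clusters}. They are finite sets of labels and do not
depend on $x$. With $C(i)$ the cluster of $i \in I$, we define for $x \in \La_n^k$
\begin{equation} \label{shift}
t_i \, := \, \min_{j \in C(i)} \tau_n(x_j) \, \in \, [0,t] \quad \text{ and } \quad
T_\pm x \, := \, (x_i \pm t_i e)_{1 \le i \le k}.
\end{equation}
If $C(i)$ contains a boundary particle then $t_i = 0$. Thus
$[T_\pm x] = \{x_i \pm t_i e: i \in I\}$. The errors caused by the Jacobian, by the
closed bonds and by central particles which lag behind are measured by
\begin{gather*}
\Sigma_1 := \sum_{i \in I} |\nabla \tau_n(x_i)|^2, \qquad
\Sigma_2 := \sum_{ij \in E \setminus B} \ka(x_i - x_j)(t_i - t_j)^2,\\
\Sigma_3 := \#\{i \in I: \, x_i \in \La_{r+1}, \, t_i \neq t\}.
\end{gather*}

\begin{lem} \label{lejac}
The maps $T_\pm$ are bijections of $\La_n^k$. There are measurable functions
$J_\pm > 0$ such that $\sqrt{J_+ J_-} \ge (1 - \Sigma_1)^+$ and, for all measurable
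$f \ge 0$,
\[
\int_{\La_n^k} f(x) \, dx \, = \, \int_{\La_n^k} f(T_\pm x) J_\pm(x) \, dx.
\]
\end{lem}

\begin{lem} \label{leweight}
For all $x \in \La_n^k$ we have
$\sqrt{w_B(T_+x) \, w_B(T_-x)} \ge w_B(x)(1 - \Sigma_2)^+$.
\end{lem}

\begin{lem} \label{leerror}
We have $\EE_n(\Sigma_1 + \Sigma_2 + \Sigma_3) \to 0$ as $n \to \infty$.
\end{lem}

\subsection{Final steps of the proof}

Suppose that $\Sigma_3 = 0$. In passing from $[x]$ to $[T_\pm x] \mp te$, the particles in
$\La_{r+1}$ stay where they are. All others move by at most $t \le 1$, so they stay
outside $\La_r$. Hence $[x] \in D$ implies $[T_\pm x] \in D \pm te$. Using
Lemmas~\ref{lejac} and~\ref{leweight} and the inequality $a + b \ge 2\sqrt{ab}$, we get
\[
\begin{split}
\sum_\pm \int_{\La_n^k} dx \, &w_B(x) \, 1_{D \pm te}([x]) \,
= \, \int_{\La_n^k} dx \sum_\pm J_\pm(x) \, w_B(T_\pm x) \, 1_{D \pm te}([T_\pm x])\\
&\ge \, 2 \int_{\La_n^k} dx \, w_B(x) \, 1_D([x]) \, 1_{\{\Sigma_3 = 0\}}
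(1 - \Sigma_1)^+ (1 - \Sigma_2)^+.
\end{split}
\]
We sum over $B$ and $k$ and integrate over $Y$ as in \eqref{joint}. Since
$1_{\{\Sigma_3 = 0\}} = (1 - \Sigma_3)^+$, \eqref{prod} yields
\[
\mu(D + te) + \mu(D - te) \, \ge \,
2\mu(D) - 2\,\EE_n(\Sigma_1 + \Sigma_2 + \Sigma_3).
\]
By Lemma~\ref{leerror}, letting $n \to \infty$ gives \eqref{crit}. So by
Lemma~\ref{lecrit}, $\mu$ is invariant under translation by $te$ for all
$t \in (0,\ep]$ and $e \in \{e_1,e_2\}$. These vectors generate the group $\R^2$, and
Theorem~\ref{thmmain} follows.

%=====================================================================

\section{Proof of the lemmas from Section \ref{secmain}} \label{seclemain}

\subsection{Smoothing the hard core: Lemma \ref{lesplit}}

Replacing $\psi(x)$ by $\psi(x) + \psi(-x)$, we may assume that $\psi$ is even. Let
$K_\delta$ be the set of points at distance at most $\delta$ from $K$. As $K$ is compact,
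$\leb(K_\delta \setminus K) \to 0$ for $\delta \to 0$. So by (A3) there is an
$\ep \in (0,1]$ with
\begin{equation} \label{eps}
z\xi \Big(\leb(K_{2\ep} \setminus K^U) + \int_{K^c} \tu(x) \, dx\Big) \, < \, 1.
\end{equation}
Let $\chi: \R^2 \to [0,1]$ be smooth and even, with $\chi = 0$ on $K_\ep$ and $\chi = 1$
outside $K_{2\ep}$. The function $\phi_x(s) := \chi(x+se)\chi(x-se)$ is even in $s$, and
its second derivative is bounded uniformly in $x$ and $s$. If $x \notin K_{3\ep}$, it
equals $1$ on $[-\ep,\ep]$. By Taylor's formula there is thus a constant $c \ge 0$ with
\begin{equation} \label{chi}
\phi_x(s) \, \ge \, \chi(x)^2 - c \, 1_{K_{3\ep}}(x) \, s^2 \quad
\text{ for all } x \in \R^2, \, |s| \le \ep.
\end{equation}
We define
\[
p := \begin{cases}
0 & \text{on } K^U,\\
1 & \text{on } K \setminus K^U,\\
1 - \chi^2 e^{-u} & \text{on } K^c,
\end{cases}
\qquad
\ka := \begin{cases}
(\psi + c \, 1_{K_{3\ep}})/\chi^2 & \text{on } \{\chi > 0\},\\
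0 & \text{on } \{\chi = 0\}.
\end{cases}
\]
On $K^c$ we have $p \le (1 - \chi^2) + \tu$ and $1 - p \le \chi^2$. Hence
\[
p \, \le \, 1_{K_{2\ep} \setminus K^U} + 1_{K^c} \tu \quad \text{ and } \quad
h \, \le \, \psi + c \, 1_{K_{3\ep}}
\]
on $\R^2$, and \eqref{small} follows from \eqref{eps}, (A3) and the assumptions on $\psi$.

It remains to show \eqref{pair}. We have $g = 0$ on $K$, and $g = \chi^2 e^{-\bU}$ on
$K^c$ by (A1). So we may assume $\chi(x) > 0$. Then $x \notin K_\ep$, and the whole
segment $\{x + se: |s| \le \ep\}$ lies in $K^c$. By (A2) the function
$s \mapsto \bU(x+se) - \psi(x)s^2/2$ is concave on $[-\ep,\ep]$, so
\[
\bU(x+se) + \bU(x-se) \, \le \, 2\bU(x) + \psi(x)s^2.
\]
Together with $0 \le \phi_x \le 1$ and \eqref{chi} this gives
\[
\begin{split}
\sqrt{g(x+se) \, g(x-se)} \, &\ge \, e^{-\bU(x)} \phi_x(s) \, e^{-\psi(x)s^2/2}\\
&\ge \, e^{-\bU(x)} \big(\phi_x(s) - \psi(x)s^2\big) \,
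\ge \, g(x)\big(1 - \ka(x)s^2\big).
\end{split}
\]
The left hand side is nonnegative, so \eqref{pair} follows.

\subsection{Change of variables: Lemma \ref{lejac}}

The map $T_\pm$ acts on the coordinates of each cluster separately, and it is the identity
on clusters containing a boundary particle. Consider one of the remaining clusters
$C \subset \{1,\ldots,k\}$. On its coordinates $y \in (\R^2)^C$ the map is
\begin{equation} \label{block}
y \, \mapsto \, y \pm \theta(y)\be, \quad \text{ where } \quad
\theta(y) := \min_{i \in C} \tau_n(y_i) \quad \text{ and } \quad \be := (e,\ldots,e).
\end{equation}
The function $s \mapsto \theta(y + s\be)$ is the minimum of finitely many smooth functions
with slopes in $[-1/2,1/2]$. So it is $1/2$-Lipschitz, and its right derivative $d_C(y)$
at $s = 0$ exists and equals $e \cdot \nabla \tau_n(y_i)$ for some $i \in C$. As a
pointwise limit of continuous functions, $d_C$ is measurable.

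The map \eqref{block} preserves every line $y + \R\be$ and acts on it by
$s \mapsto s \pm \theta(y + s\be)$. This is an increasing bi-Lipschitz bijection of $\R$
with derivative $1 \pm d_C(y + s\be)$ for almost every $s$. By substitution on each line
and Fubini's theorem, \eqref{block} is a bijection of $(\R^2)^C$ which satisfies the
change of variables formula with Jacobian $1 \pm d_C$. Outside $\La_n^C$ we have
$\theta = 0$, so the map fixes these points and restricts to a bijection of $\La_n^C$.

Taking the product over all clusters $C \subset \{1,\ldots,k\}$, we obtain the asserted
formula with $J_\pm := \prod_C (1 \pm d_C)$. The clusters are disjoint, so
$\sum_C d_C^2 \le \Sigma_1$, and by \eqref{prod}
\[
\sqrt{J_+J_-} \, = \, \prod_C \sqrt{1 - d_C^2} \, \ge \, \prod_C (1 - d_C^2) \,
\ge \, (1 - \Sigma_1)^+.
\]

\subsection{Comparison of the weights: Lemma \ref{leweight}}

We use the second expression in \eqref{weight}. Under $T_\pm$ the difference $x_i - x_j$
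changes by $\pm(t_i - t_j)e$. For $ij \in B$ we have $t_i = t_j$, so the corresponding
factor is unchanged. For $ij \in E \setminus B$ we apply \eqref{pair} with
$s = t_i - t_j$, noting that $|s| \le t \le \ep$. Multiplying these inequalities and using
\eqref{prod}, we get the claim with $w_B$ replaced by any of its partial products.
These converge to finite limits at the three points $x, T_+x, T_-x \in \La_n^k$, and the
lemma follows.

\subsection{Sums over paths: Lemma \ref{leerror}}

Let $\zeta := z\xi$. Lemma~\ref{lemoment} and \eqref{energy} give
$\EE_n \Sigma_1 \le \zeta c_n \to 0$.

For the other two terms we use \eqref{small} to choose $\alpha \in (0,1)$ and $M \ge 1$
with
\[
\zeta \int p(y) \, dy \, \le \, \alpha \quad \text{ and } \quad
\zeta \int \big(p(y) + h(y)\big)(1 + |y|^2) \, dy \, \le \, M\alpha.
\]
For $f \in \{p,h\}$ and $1 \le l \le m$ we then have
\begin{equation} \label{path}
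\zeta^m \int |y_1 + \ldots + y_m|^2 f(y_l) \prod_{q \neq l} p(y_q) \, dy_1 \ldots dy_m
\, \le \, M^2 m^2 \alpha^m.
\end{equation}
Indeed, the square is at most $m \sum_q |y_q|^2$. Each of the resulting $m$ integrals,
with the factor $\zeta^m$ included, is a product of $m$ single integrals. At most two of
these need the bound $M\alpha$, and the others are at most $\alpha$.

Consider a closed bond $ij$ with a nonzero contribution to $\Sigma_2$. Then
$t_i \neq t_j$, so the clusters of $i$ and $j$ are disjoint. In each of them we take a
self-avoiding open path, possibly of length $0$, from $i$ or $j$ to a particle attaining
the minimum in \eqref{shift}. Joining the two paths by $ij$ gives distinct particles
$v_0,\ldots,v_m$ with $\tau_n(v_0) = t_i$ and $\tau_n(v_m) = t_j$. One step $v_{l-1}v_l$
of this path is the given closed bond, and all others are open. Therefore
\[
\Sigma_2 \, \le \, \sum_{m \ge 1} \sum_{l=1}^m \; \sumn_{v_0,\ldots,v_m \in X}
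\big(\tau_n(v_m) - \tau_n(v_0)\big)^2 \, \ka(y_l) \, 1_{\{v_{l-1}v_l \text{ closed}\}}
\prod_{q \neq l} 1_{\{v_{q-1}v_q \text{ open}\}},
\]
where $y_q := v_q - v_{q-1}$. The $m$ steps are different pairs, so given $X$ the product
of the indicators has expectation at most $(1 - p(y_l)) \prod_{q \neq l} p(y_q)$. This
turns the singular factor $\ka(y_l)$ into $h(y_l)$. We now apply Lemma~\ref{lemoment} and
integrate over $v_0$ first, with $y_1,\ldots,y_m$ fixed. For $y := y_1 + \ldots + y_m$ the
Cauchy-Schwarz inequality gives
\[
\int \big(\tau_n(v_0 + y) - \tau_n(v_0)\big)^2 dv_0 \, \le \,
|y|^2 \int_0^1 ds \int |\nabla \tau_n(v_0 + sy)|^2 dv_0 \, = \, c_n |y|^2.
\]
By \eqref{path} and \eqref{energy} we conclude that
\[
\EE_n \Sigma_2 \, \le \, \zeta c_n M^2 \sum_{m \ge 1} m^3 \alpha^m \, \to \, 0.
\]

Finally, $\tau_n = t$ on $\La_{\sqrt n}$. So every particle $v_0 \in \La_{r+1}$ counted by
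$\Sigma_3$ is the start of a self-avoiding open path $v_0,\ldots,v_m$ which ends outside
$\La_{\sqrt n}$. For such a path $m \ge 1$ and
$1 \le |v_m - v_0|^2/(\sqrt n - r - 1)^2$. Summing over paths as before, and using
Lemma~\ref{lemoment} and \eqref{path} with $f = p$, we find
\[
\EE_n \Sigma_3 \, \le \, \frac{\zeta \, \leb(\La_{r+1}) M^2}{(\sqrt n - r - 1)^2}
\sum_{m \ge 1} m^2 \alpha^m \, \to \, 0.
\]
This proves the lemma and completes the proof of Theorem~\ref{thmmain}. \hfill $\square$

%=====================================================================

\end{document}
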